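\documentclass[12pt,oneside,reqno]{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GZ}{T^n_{\mathrm{GZ}}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{theox}{Theorem}
\renewcommand{\thetheox}{\Alph{theox}}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}
\newtheorem{question}[theo]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{subsection}

\title{Quasimorphisms on quadrics via the hyperplane class}
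\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kawamoto's theorem that the two Entov--Polterovich quasimorphisms of the quadric hypersurface $Q^n$ are distinct for every $n\geq 2$. We evaluate them on one explicit Hamiltonian. One of the two idempotents is a multiple of the $n$-th quantum power of the hyperplane class, and the triangle inequality then bounds the corresponding value by $1/n$. The real Lagrangian sphere forces the other value to exceed $1/2$. The proof needs no Lagrangian torus, toric degeneration or superpotential. As a complement, we use the same estimate to recover the superheaviness of the Gelfand--Zeitlin torus.
\end{abstract}

\tableofcontents

\section{Introduction and overview of the results}

\subsection{Hofer geometry}

The purpose of this paper is to tell two quasimorphisms apart by a direct estimate of spectral invariants. For a closed monotone symplectic manifold $X$, Entov--Polterovich \cite{EP03} attach a homogeneous quasimorphism on $\wt{\Ham}(X)$ to each field factor of the quantum homology. These quasimorphisms are Lipschitz for the Hofer metric, so having several of them gives information about the large scale geometry of the group. Their construction leaves the following point open.

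\begin{question}\label{question}
When do different field factors give different quasimorphisms?
\end{question}

A basic test case is the quadric
$$Q^n:=\{[z_0:\cdots:z_{n+1}]\in\C P^{n+1} : z_0^2+\cdots+z_{n+1}^2=0\},\qquad n\geq 2,$$
whose quantum homology over the Laurent field has two field factors. We denote their units by $e_\pm$ and the quasimorphisms by $\zeta_\pm$. The inequality $\zeta_+\neq\zeta_-$ is due to Eliashberg--Polterovich \cite{EliPol} for $n=2$, and to Kawamoto, first for $n=4$ \cite{Kaw22} and then for all $n$ \cite{Kaw24}.

\subsection{Main result for quadrics}

We give a new proof of the general case, \cite[Theorem A]{Kaw24}. The symplectic form is scaled so that lines have area $1$.

\begin{theox}\label{main}
For every $n\geq 2$, the homogeneous quasimorphisms $\zeta_\pm:\wt{\Ham}(Q^n)\to\R$ satisfy
$$\zeta_+\neq\zeta_-.$$
More precisely, for $0<\eps\leq 1/2$, the asymptotic spectral invariants of the Hamiltonian
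\begin{equation}\label{def G}
G([z]):=\sqrt{1+\eps^2}-\sqrt{1+\eps^2-2|z_{n+1}|^2/|z|^2}
\end{equation}
satisfy
$$\zeta_+(G)\leq\frac1n\leq\frac12<\max G=\zeta_-(G).$$
\end{theox}

Here is the argument in outline. The function $G$ vanishes on a hyperplane section and has no nonconstant orbit of period at most $1$. It follows that its spectral invariant for the hyperplane class $h$ is zero. Since $e_+=\frac14\,t\,h^{*n}$, where $t$ shifts the action by $1$, the triangle inequality gives
$$n\,\zeta_+(G)\leq c(nG,e_+)\leq n\,c(G,h)+1=1.$$
On the other hand, $G$ is maximal along a Lagrangian sphere, so one of the numbers $\zeta_\pm(G)$ equals $\max G$. It can only be $\zeta_-(G)$.

\begin{remark}
\begin{enumerate}
\item The proof in \cite{Kaw24} controls $\zeta_+$ through a Lagrangian torus. It relies on the toric degeneration of the Gelfand--Zeitlin system \cite{NNU}, Kim's computation of the superpotential \cite{Kim23}, the Auroux--Kontsevich--Seidel theorem, and a comparison of idempotents over the Laurent and Novikov fields. Lemma \ref{flow} and Proposition \ref{estimate} take the place of all of these. We keep the sphere from \cite{Kaw24}, but use only its heaviness for the unit, which holds for degree reasons.

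\item The closest recent work is that of Jo--Kang \cite{JK}. They show that a circle bundle around a divisor is heavy when a certain degree two class in the quantum cohomology of the divisor is not nilpotent. For the pair $(Q^n,Q^{n-1})$ this offers another way to avoid tori. It requires a computation of relative symplectic cohomology, including a classification of Floer cylinders, and the heaviness criterion of \cite{MSV24}. Our proof of Theorem \ref{main} uses neither, and computes no Conley--Zehnder index.

\item The individual techniques are classical. Following a spectral invariant through the spectra of a family of Hamiltonians is a standard device, see \cite{Sch00,Oh05}. Quantum relations were combined with action estimates by Schwarz \cite{Sch98} and by Entov--Polterovich \cite{EP03}. Lemma \ref{flow} is an instance of the collective motion of Guillemin--Sternberg \cite{GS83}, and $G$ is a smoothing of the normalized geodesic flow of the sphere, as in the usual model of the squared Dehn twist \cite{Sei08}.
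\end{enumerate}
\end{remark}

\subsection{Lagrangians in quadric hypersurfaces}

The estimate behind Theorem \ref{main} also recovers the superheaviness statement \cite[Theorem B(3)]{Kaw24}. The two Lagrangians are defined in Section \ref{quadric}.

\begin{theox}\label{lags}
The real Lagrangian sphere $S^n\subset Q^n$ is $e_-$-superheavy, and the monotone Gelfand--Zeitlin torus $\GZ\subset Q^n$ is $e_+$-superheavy.
\end{theox}

\begin{remark}
\begin{enumerate}
\item For the torus we use a theorem of Mak--Sun--Varolgunes \cite{MSV24}, by which some fiber of the Gelfand--Zeitlin system is heavy. Our estimate determines which one. Sun \cite{Sun} locates superheavy fibers in $\C P^2$ in a similar spirit. None of this enters the proof of Theorem \ref{main}.
\item We do not revisit the results of \cite{Kaw24} on vanishing loci, the Biran decomposition or del Pezzo surfaces.
\end{enumerate}
\end{remark}

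\subsection{Applications}

The consequences of Theorem \ref{main} drawn in \cite{Kaw24} no longer depend on toric degeneration either. For example, $\zeta_--\zeta_+$ descends to a $C^0$-continuous and Hofer Lipschitz quasimorphism on $\Ham(Q^n)$ by \cite[Theorem 22]{Kaw22}, and Theorem \ref{main} shows that it is positive on the time-one map of $G$.

\section{Preliminaries}

We equip $Q^n$ with the Fubini--Study form $\omega$ for which lines have area $1$. Then $Q^n$ is monotone with minimal Chern number $n$, and $\omega(\pi_2(Q^n))=\Z$. All Hamiltonians are smooth and time-independent, and $\phi_H^s$ is the flow of $H$. Our conventions agree with those of \cite{Kaw24} up to Poincar\'e duality and a rescaling of $\omega$.

\subsection{Entov--Polterovich quasimorphisms and (super)heaviness}

Consider the quantum homology with Laurent coefficients
$$QH(Q^n):=H_*(Q^n;\C)\otimes\Lambda,\qquad \Lambda:=\Big\{\sum_{k\leq k_0}b_kt^k : k_0\in\Z,\ b_k\in\C\Big\}.$$
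Here $\deg t=2n$, spheres of area $d$ are weighted by $t^{-d}$ in the product $*$, and the unit is $1=[Q^n]$. This ring is a direct sum of two fields, with units
$$e_\pm:=\tfrac12\,(1\pm[pt]\,t).$$

A Hamiltonian $H$ and a class $a\neq0$ have a spectral invariant $c(H,a)\in\R$. We use the following standard properties \cite{Sch00,Oh05}, \cite[Chapter 12]{MS04}.

\medskip
\textit{Continuity.} $\min(H-F)\leq c(H,a)-c(F,a)\leq\max(H-F)$.

\smallskip
\textit{Valuation.} We have $c(0,a)=0$ for $a\in H_*(Q^n;\C)$, and $c(H,\lambda t^ka)=c(H,a)+k$ for $\lambda\in\C^*$. Moreover, $c(H,a+b)\leq\max\{c(H,a),c(H,b)\}$.

\smallskip
\textit{Triangle inequality.} If $\{H,F\}=0$, then $c(H+F,a*b)\leq c(H,a)+c(F,b)$.

\smallskip
\textit{Spectrality.} The number $c(H,a)$ is the action $\int_0^1H(\gamma(s))\,ds-\int u^*\omega$ of a $1$-periodic orbit $\gamma$ with a capping disk $u$. As $\omega(\pi_2(Q^n))$ is discrete, this holds for degenerate $H$ too.

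\smallskip
\textit{Small Morse functions.} If $f$ is a Morse function and $Z$ is a closed oriented submanifold with $[Z]\neq0$, then $c(sf,[Z])\leq s\max_Zf$ for all sufficiently small $s>0$. Indeed, for such $s$ the filtered Floer complex of $sf$ is its Morse complex tensored with $\Lambda$, compatibly with the PSS isomorphism, and $[Z]$ comes from the sublevel set $\{f\leq\max_Zf\}$.

\medskip
For an idempotent $e\neq 0$ the sequence $c(kH,e)$ is subadditive, and we set
\begin{equation}\label{def zeta}
\zeta_e(H):=\lim_{k\to\infty}\frac{c(kH,e)}{k}=\inf_{k\geq1}\frac{c(kH,e)}{k},\qquad \zeta_\pm:=\zeta_{e_\pm}.
\end{equation}
The Entov--Polterovich quasimorphisms \cite{EP03} are denoted by the same symbols. On the class $\wt\phi_H\in\wt{\Ham}(Q^n)$ of the path $\{\phi_H^s\}_{s\in[0,1]}$ they are given by
\begin{equation}\label{mean}
\zeta_\pm(\wt\phi_H)=\zeta_\pm(H)-\frac{\int H\omega^n}{\int\omega^n}.
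\end{equation}

Following \cite{EP09}, a closed set $A$ is \textit{$e$-heavy} if $\zeta_e(H)\geq\min_AH$ for all $H$, and \textit{$e$-superheavy} if $\zeta_e(H)\leq\max_AH$ for all $H$. Heavy sets are non-displaceable. For $e_\pm$ the two notions coincide, because $\zeta_\pm(-H)=-\zeta_\pm(H)$.

Our only input from Lagrangian Floer theory is the following general fact, which goes back to Albers \cite{Alb05} and Entov--Polterovich \cite{EP09}.

\begin{theo}[{\cite{LZ18}; see also \cite[Theorem 1.6]{FOOO19}}]\label{Albers}
Let $L$ be a closed connected spin monotone Lagrangian submanifold whose minimal Maslov number is at least $\dim L+2$. Then $c(H,1)\geq\min_LH$ for every $H$.
\end{theo}

To read this off from \cite{LZ18}, note that the differential of the pearl complex of $L$ has no quantum terms, for degree reasons, so $[L]\neq0$ in the quantum homology of $L$. The module structure and Lagrangian control properties of the Lagrangian spectral invariant $\ell$ then give $c(H,1)\geq\ell([L];H)\geq\min_LH$.

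\subsection{The hyperplane class}

Let $h\in H_{2n-2}(Q^n;\C)$ be the class of a hyperplane section. We need the classical relation (see \cite{Bea95})
\begin{equation}\label{relation}
h^{*n}=2\,[pt]+2\,t^{-1}=4\,t^{-1}e_+ .
\end{equation}
We recall its proof. For degree reasons $h^{*(n-1)}$ has no quantum correction. It is therefore the class of a plane conic, which is a sum of the classes of two lines. A line $l\subset Q^n$ satisfies $h*[l]=[pt]+m\,t^{-1}$, where $m$ is the number of lines in $Q^n$ that meet $l$ and pass through a general point $p$. The lines through $p$ sweep out the tangent hyperplane section at $p$, which $l$ meets once. Hence $m=1$.

\subsection{The quadric as a space of planes}\label{quadric}

Every point of $Q^n$ can be written as $[z]$ with $z=x+iy$ and $x,y\in\R^{n+2}$ orthonormal. We always use such representatives, so $|z|^2=2$. The unit bivector $x\wedge y$ depends only on the point. The group $SO(n+2)$ acts on $Q^n$ by Hamiltonian diffeomorphisms. A \textit{rotation of a plane} $P\subset\R^{n+2}$ is understood to fix $P^\perp$ pointwise.

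For an orthonormal pair $u,v\in\R^{n+2}$, put
$$K_{u,v}([z]):=\langle x\wedge y,u\wedge v\rangle=\frac{|w_+|^2-|w_-|^2}{|z|^2},\qquad w_\pm:=\frac{z\cdot u\mp i\,z\cdot v}{\sqrt2}.$$
The last expression for $K_{u,v}$ generates the circle action on $\C P^{n+1}$ with weights $\pm1$ in the unitary coordinates $w_\pm$. Thus the time-$\tau$ flow of $K_{u,v}$ is the rotation of $\mathrm{span}(u,v)$ through the angle $2\pi\tau$. The direction of rotation will not matter.

For $1\leq k\leq n+1$, let $x^{(k)}$ be the orthogonal projection of $x$ to the subspace $\R^{k+1}$ of the coordinates $0,\dots,k$, and define
$$\rho_k:Q^n\to[0,1],\qquad\rho_k([z]):=|x^{(k)}\wedge y^{(k)}|=\Big(\sum_{0\leq i<j\leq k}(x_iy_j-x_jy_i)^2\Big)^{1/2}.$$
The squares $\rho_k^2$ are smooth, and $\rho_1\leq\dots\leq\rho_{n+1}=1$. Theorem \ref{main} involves only $\rho_n$, for which
\begin{equation}\label{rho n}
\rho_n^2=(1-x_{n+1}^2)(1-y_{n+1}^2)-(x_{n+1}y_{n+1})^2=1-|z_{n+1}|^2 .
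\end{equation}
So $\{\rho_n=1\}$ is the hyperplane section $\{z_{n+1}=0\}$. The set $\{\rho_n=0\}$ consists of the points for which $\mathrm{span}(x,y)$ contains the last basis vector. It is the sphere
$$S^n:=\{[x_0:\cdots:x_n:i] : x_j\in\R,\ x_0^2+\dots+x_n^2=1\},$$
which is Lagrangian, being the fixed set of the anti-symplectic involution $[z]\mapsto[\bar z_0:\cdots:\bar z_n:-\bar z_{n+1}]$.

Up to scaling and the sign of the first component, $(\rho_1,\dots,\rho_n)$ is the Gelfand--Zeitlin system. The torus of Theorem \ref{lags} is its monotone fiber \cite{Kim23,Kaw24},
$$\GZ:=\Big\{\rho_k=\frac{k-1}{n}\ \text{ for }1\leq k\leq n\Big\}.$$

\section{Proof of Theorem \ref{main}}

Fix $0<\eps\leq1/2$ and put
$$F_k:=\sqrt{\rho_k^2+\eps^2}\in C^\infty(Q^n),\qquad\delta:=\sqrt{1+\eps^2}-\eps\in(1/2,1).$$
By \eqref{rho n}, the Hamiltonian \eqref{def G} is $G=\sqrt{1+\eps^2}-F_n$. It attains its minimum $0$ exactly on $\{z_{n+1}=0\}$ and its maximum $\delta$ exactly on $S^n$.

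\subsection{Proof--Part 1: the flow}

\begin{lemma}\label{flow}
Let $0<s\leq1$ and let $p=[x+iy]$ satisfy $\rho_k(p)>0$. Then $\phi_{F_k}^s(p)=Rp$, where $R\neq\id$ is a rotation of the plane $P:=\mathrm{span}(x^{(k)},y^{(k)})$. If in addition $\rho_k(p)<1$, then $Rp\neq p$.
\end{lemma}

\begin{proof}
Choose an orthonormal basis $u,v$ of $P$ with $x^{(k)}\wedge y^{(k)}=\rho_k(p)\,u\wedge v$. By Cauchy--Schwarz, $K_{u,v}\leq\rho_k$ on $Q^n$, with equality at $p$. Rotations of $P$ preserve both functions, so equality holds along the whole $K_{u,v}$-trajectory of $p$. Hence $d\rho_k=dK_{u,v}$ along this trajectory, and there
$$dF_k=\alpha\,dK_{u,v},\qquad\alpha:=\frac{\rho_k(p)}{\sqrt{\rho_k(p)^2+\eps^2}}\in(0,1).$$
Thus $\phi_{F_k}^s(p)=Rp$, where $R$ rotates $P$ through the angle $2\pi s\alpha\in(0,2\pi)$.

If $\rho_k(p)<1$, then $z_j\neq0$ for some $j>k$. Since $R$ does not change this coordinate, $Rp=p$ would force $Rz=z$, and so $Rx^{(k)}=x^{(k)}$. But $R$ fixes no nonzero vector of $P$.
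\end{proof}

\subsection{Proof--Part 2: the spectral estimate}

\begin{prop}\label{estimate}
Let $H:Q^n\to[0,\delta]$ be a Hamiltonian that vanishes on a smooth hyperplane section $\Sigma$. Suppose that, for $0<s\leq1$, every fixed point of $\phi_H^s$ lies in $H^{-1}(\{0,\delta\})$. Then
$$\zeta_+(H)\leq\frac1n.$$
\end{prop}

\begin{proof}
We first show that $c(H,h)=0$. Let $0<s\leq1$. The points of $H^{-1}(\{0,\delta\})$ are extrema of $H$. So all $1$-periodic orbits of $sH$ are constant, and their actions lie in $\Z\cup(s\delta+\Z)$. Continuity and $c(0,h)=0$ give $0\leq c(sH,h)\leq s\delta<1$. By spectrality,
$$\frac{c(sH,h)}{s}\in\{0,\delta\}.$$
This quotient is continuous in $s\in(0,1]$, hence constant. Choose a Morse function $f$ with $\max|f-H|<\delta/2$. As $h=[\Sigma]$, for small $s$ we have
$$c(sH,h)\leq c(sf,h)+\frac{s\delta}2\leq s\max_\Sigma f+\frac{s\delta}2<s\delta .$$
So the constant is $0$, and $c(H,h)=0$.

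Now \eqref{def zeta}, the relation \eqref{relation} and the triangle inequality yield
\[
n\,\zeta_+(H)\leq c(nH,e_+)=c(nH,h^{*n})+1\leq n\,c(H,h)+1=1.\qedhere
\]
\end{proof}

\subsection{Proof--Part 3: conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
The maps $\phi_G^s$ and $\phi_{F_n}^s$ are inverse to each other. By Lemma \ref{flow}, for $0<s\leq1$ their fixed points satisfy $\rho_n\in\{0,1\}$, that is, $G\in\{0,\delta\}$. Proposition \ref{estimate} gives
\begin{equation}\label{upper}
\zeta_+(G)\leq\frac1n\leq\frac12<\delta .
\end{equation}

Since $S^n$ is simply connected, $\pi_2(Q^n)\to\pi_2(Q^n,S^n)$ is onto. So $S^n$ is monotone with minimal Maslov number $2n\geq n+2$, and it is spin. Theorem \ref{Albers} and $1=e_++e_-$ give, for every $k\geq1$,
$$k\delta\leq c(kG,1)\leq\max\{c(kG,e_+),c(kG,e_-)\}.$$
Dividing by $k$ and passing to the limit, we get $\delta\leq\max\{\zeta_+(G),\zeta_-(G)\}$. In view of \eqref{upper}, this means $\zeta_-(G)\geq\delta$. Continuity gives $\zeta_-(G)\leq\max G=\delta$, so $\zeta_-(G)=\delta$. Finally, by \eqref{mean},
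\[
\zeta_-(\wt\phi_G)-\zeta_+(\wt\phi_G)=\zeta_-(G)-\zeta_+(G)\geq\delta-\frac1n>0.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{lags}}

It suffices to prove heaviness in both cases.

\subsection{The sphere}

Let $H$ be any Hamiltonian and let $\eta>0$. The function $G-\delta$ is zero on $S^n$ and negative elsewhere. By compactness, $H\geq\min_{S^n}H-\eta+k(G-\delta)$ on $Q^n$ for some $k\geq1$. Since $\zeta_-(G)=\delta$, continuity gives $\zeta_-(H)\geq\min_{S^n}H-\eta$. Hence $S^n$ is $e_-$-heavy. \qed

\subsection{The torus}

We use the following general theorem.

\begin{theo}[{\cite[Corollary 1.9, Remark 1.2]{MSV24}}]\label{MSV}
Let $X$ be a closed symplectic manifold and $e\neq0$ an idempotent of its quantum homology. A smooth map $X\to\R^N$ with Poisson commuting components has an $e$-heavy fiber.
\end{theo}

By Lemma \ref{flow}, each trajectory of $F_j$ lies in an orbit of $SO(j+1)$; the points with $\rho_j=0$ are minima and do not move. For $k\geq j$ the function $\rho_k$ is constant on these orbits, so $\{F_j,F_k\}=0$.

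\begin{claim}\label{differences}
For $2\leq k\leq n+1$, the Hamiltonian $G_k:=F_k-F_{k-1}$ satisfies $\zeta_+(G_k)\leq1/n$.
\end{claim}

\begin{proof}
We check the hypotheses of Proposition \ref{estimate}. The function $G_k$ takes values in $[0,\delta]$ and vanishes on $\{z_k=0\}$. Let $p=[z]$ be a fixed point of $\phi_{G_k}^s$, with $0<s\leq1$ and $G_k(p)>0$. Then $z_k\neq0$, $\rho_k(p)>\rho_{k-1}(p)$, and $\phi_{F_k}^s(p)=\phi_{F_{k-1}}^s(p)$. The last equation reads $Rp=R'p$, where $R$ and its plane $P$ are as in Lemma \ref{flow}, and $R'\in SO(k)$ changes only the coordinates $z_0,\dots,z_{k-1}$.

Suppose that $\rho_k(p)<1$. Then $z_j\neq0$ for some $j>k$, which forces $Rz=R'z$. So the coordinate with index $k$ of $(R-\id)z$ is zero. The real and imaginary parts of $(R-\id)z$ span $P$, because $R-\id$ is invertible on $P$. Thus this coordinate vanishes on $P$, which contradicts $z_k\neq0$.

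Hence $\rho_k(p)=1$, so $p$ is a maximum of $F_k$, and $\phi_{F_{k-1}}^s(p)=\phi_{F_k}^s(p)=p$. As $\rho_{k-1}(p)<1$, Lemma \ref{flow} gives $\rho_{k-1}(p)=0$. Therefore $G_k(p)=\delta$.
\end{proof}

The function $K:=x_0y_1-x_1y_0$ generates the action of $SO(2)$, which preserves every $\rho_k$, and $|K|=\rho_1$. By Theorem \ref{MSV}, the map $(K,\rho_2^2,\dots,\rho_n^2)$ has an $e_+$-heavy fiber $A$. Let $r_k$ be the value of $\rho_k$ on $A$. The Hamiltonian diffeomorphism $\mathrm{diag}(1,-1,-1,1,\dots,1)$ changes the sign of $K$, and it cannot displace $A$. Hence $r_1=0$. Also $r_{n+1}=1$.

By heaviness and Claim \ref{differences},
$$\sqrt{r_k^2+\eps^2}-\sqrt{r_{k-1}^2+\eps^2}\leq\zeta_+(G_k)\leq\frac1n,\qquad 2\leq k\leq n+1 .$$
Letting $\eps\to0$, we get $r_k-r_{k-1}\leq1/n$. These $n$ differences add up to $1$, so each of them equals $1/n$. Thus $r_k=(k-1)/n$ for all $k$, and $A=\GZ$. \qed

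\end{document}
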